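\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\ga}{\gamma}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newenvironment{pf}{\noindent{\it Proof.}}{\hfill$\square$\medskip}

\begin{document}
\title{An Elementary Proof of the Degenerate Integrability of Spin
Calogero-Moser Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Reshetikhin's theorem that spin Calogero-Moser
systems are degenerately integrable, with Liouville tori whose dimension is
the rank of the Lie algebra. The proof covers every simple Lie algebra and
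every coadjoint orbit. A complete set of integrals is found among explicit
iterated commutators, and their independence is read off from their terms of
highest degree in the momenta. The same commutators give the integrability
of rational spin Ruijsenaars systems.
\end{abstract}

\section{Introduction}

Throughout this note $\g$ is a complex simple Lie algebra of rank $r$,
identified with its dual by the Killing form $(.,.)$, and $G$ is the
corresponding simply connected group. Choose a Cartan subgroup $H$, with Lie
algebra $\h$, root system $\Delta$ and Weyl group $W$. Take root vectors
with $(X_\alpha,X_{-\alpha})=-(\alpha,\alpha)$ and let $\m=\h^\perp$ be
their span. We write $\mu=\sum_\alpha\mu_\alpha X_\alpha$ for $\mu\in\m$ and
$\Ad_\ga X_\alpha=\ga_\alpha X_\alpha$ for $\ga=\exp q\in H$. The set
$H_{reg}$ consists of those $\ga$ for which all $\ga_\alpha\neq1$.

Let $A=\C[\m]^H$. This algebra is spanned by the monomials
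$\mu_{\beta_1}\cdots\mu_{\beta_s}$ with $\beta_1+\dots+\beta_s=0$. For a
coadjoint orbit $\cO$, the Hamiltonian reduction of $\cO$ by $H$ at zero is
the variety $\cO'$ whose functions are the restrictions of elements of $A$
to $\cO\cap\m$. Since $\cO'$ may be singular, we fix an arbitrary connected
symplectic leaf $L\subset\cO'$, open or not. Near each of its points, $L$
has local coordinates which belong to $A$. The phase space is the symplectic
manifold
\[
\cM=T^*H_{reg}\times L=\h\times H_{reg}\times L,\qquad
\dim\cM=2n=2r+m,\qquad m=\dim L .
\]

A function $F(p,\ga,\mu)$ on $\h\times H_{reg}\times\m$ which is an
$H$-invariant polynomial in $\mu$ defines a function on $\cM$. Write
$dF=(F_p,dp)+(F_q,dq)+(F_\mu,d\mu)$ with $F_p,F_q\in\h$ and $F_\mu\in\g$.
The Poisson bracket on $\cM$ is
\begin{equation}\label{pb}
\{F,F'\}=(F_p,F'_q)-(F'_p,F_q)+(\mu,[F_\mu,F'_\mu]).
\end{equation}
Here $F_\mu$ is defined only modulo $\h$, which by $H$-invariance does not
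affect the result. The spin Calogero-Moser system on $\cM$ has the
Hamiltonian
\begin{equation}\label{CM}
H_{CM}=\frac12(p,p)+\sum_{\alpha\in\Delta_+}
\frac{(\alpha,\alpha)\mu_\alpha\mu_{-\alpha}}
{(\ga_{\alpha/2}-\ga_{\alpha/2}^{-1})^2}.
\end{equation}
It descends to $(T^*H_{reg}\times\cO')/W$, and it has a compact and a split
real form.

Systems of this kind go back to \cite{GH,W}; for general $\g$ see \cite{LX}.
The theorem that they are degenerately integrable for all orbits, with tori
of dimension $r$, is due to Reshetikhin \cite{R}. His argument places the
phase space inside $T^*G/\!/G$ and describes a level set of the integrals as
the set of classes of pairs $(x,z\ga)$, where $z$ runs over the centralizer
of a regular element $x\in\g$. To count dimensions in this way one needs
control of stabilizers on the given leaf, because different $z$ can give the
same class. For $SL_2$, with $x$ diagonal and $\ga$ antidiagonal, they all
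do.

Later proofs supply this control for compact groups. Feh\'er \cite{F23} uses
principal orbit types and treats the leaves of maximal dimension. Feh\'er
and Fairon \cite{FF} use a Hamiltonian torus action and the invariant theory
of proper actions, and reach all leaves of a dense open part of $T^*G/G$;
see also \cite{F26}. Singular strata are studied for $SU(3)$ in \cite{CJRX},
and for all orbits of $SU(n)$, by means of Horn's problem, in \cite{MZ}.
These papers also answer global questions about the tori which are not
considered here.

In this note the theorem is proved directly from (\ref{pb}), for all $\g$,
$\cO$ and $L$ at once. The idea is that at large momenta the Lax matrix is
close to $p$. The integrals then become functions of $p$ and $\mu$ alone,
and Lagrange interpolation shows that they contain a coordinate system on
$\h\times L$. This manifold has dimension $2n-r$, which is the required
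number of integrals. We need no reduction of $T^*G$, no stabilizers or orbit
types, and no diagonalization of the Lax matrix. The input from Lie theory
consists of two textbook facts.
\begin{itemize}
\item If $\alpha,\beta\in\Delta$ and $(\alpha,\beta)<0$, then $\alpha+\beta$
is a root or zero. If $\alpha+\beta$ is a root, then
$[X_\alpha,X_\beta]\ne0$ \cite[8.4, 9.4]{Hu}.
\item (Chevalley) Restriction is an isomorphism $\C[\g]^G\to\C[\h]^W$, and
this algebra is freely generated by homogeneous polynomials $P_1,\dots,P_r$
\cite[VIII.8.3]{B}. In particular their Jacobian on $\h$ is a nonzero
polynomial.
\end{itemize}

Several ingredients are borrowed. The Lax matrix comes from the construction
of \cite{KKS}. The algebra of integrals is that of \cite{R}, where the
content of Lemma \ref{bracket} is obtained by reduction. In type $A$, traces
of words in the Lax and spin matrices have long been used as integrals; see
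\cite{W,M,FG}. Leading terms in the momenta are the classical way to see
that the {\it commuting} Hamiltonians are independent \cite{OP}. What we add
is Lemma \ref{comm}, which makes this device work for the whole algebra of
integrals.

\section{Degenerate integrability}

We use the definition of \cite{N,R}. A degenerately integrable system of
rank $k$ on a $2n$-dimensional symplectic manifold is a Poisson algebra
$C_J$ generated by $2n-k$ independent functions, whose center is generated
by $k$ independent functions $I_1,\dots,I_k$. Its Hamiltonians are the
functions of the $I_i$. As usual, independence is required on a dense open
set, and generation means that on this set every element is locally a
function of the generators. (For generation of the center as a ring, see
Proposition \ref{center}.) The following standard lemma reduces the
definition to a lower bound on the number of integrals.

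\begin{lemma}\label{lin}
Let $C_J$ be a Poisson algebra of functions on a $2n$-dimensional symplectic
manifold. Suppose that $I_1,\dots,I_k\in C_J$ are central, that
$J_1,\dots,J_{2n-2k}\in C_J$, and that $\psi=(I,J)$ is a submersion on a
dense open set $U$. Then the following holds on $U$.
\begin{enumerate}
\item Locally, every element of $C_J$ is a function of $\psi$ and every
central element is a function of $I$. Thus $C_J$ is a degenerately
integrable system of rank $k$.
\item The level sets of $\psi$ are isotropic of dimension $k$, and the
Hamiltonian vector fields of the $I_i$ form a commuting frame on them.
\item Locally, $\psi$ is a Poisson map onto a Poisson manifold whose
symplectic leaves are the components of the level sets of $I$.
\end{enumerate}
\end{lemma}

\begin{pf}
At a point of $U$ let $E$ be the span of the differentials of all elements
of $C_J$, and let $E_0$ be the span of the $dI_i$. Take orthogonal
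complements with respect to the Poisson tensor, which is nondegenerate.
Centrality gives $E\subset E_0^\perp$, while
$\dim E\ge 2n-k=\dim E_0^\perp$. So $E=E_0^\perp$ is spanned by the
components of $d\psi$, and $E^\perp=E_0$. This proves 1. The Hamiltonian
vector fields of the $I_i$ are independent and annihilate $\psi$, and
$\{I_i,I_j\}=0$, which proves 2. By 1, the brackets of the components of
$\psi$ are locally functions of $\psi$. The Poisson tensor so defined has
kernel $E\cap E^\perp=E_0$, which proves 3.
\end{pf}

The components of the level sets of $\psi$ are called Liouville tori, even
when they are not compact. On each of them the Hamiltonian vector field of a
function of $I$ has constant coefficients in the above frame, so its flow is
linear.

\section{The Poisson algebra of integrals}

\subsection{}
For $(p,\ga,\mu)\in\h\times H_{reg}\times\m$ put
\begin{equation}\label{lax}
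x=p+\sum_{\alpha\in\Delta}\frac{\mu_\alpha}{1-\ga_\alpha^{-1}}X_\alpha,
\qquad y=\Ad_\ga^{-1}x,\qquad\mbox{so that}\quad x-y=\mu .
\end{equation}
The action of $H$ on $\mu$ conjugates $x$ and $y$ simultaneously. Hence each
$f\in\C[\g\times\g]^G$ gives a function $f(x,y)$ on $\cM$. From now on $C_J$
is the algebra of these functions, and $I_i=P_i(x)$. Since
$(1-\ga_\alpha)(1-\ga_\alpha^{-1})=-(\ga_{\alpha/2}-\ga_{\alpha/2}^{-1})^2$,
we have $H_{CM}=\frac12(x,x)$, which is a polynomial in the $I_i$.

For $f\in\C[\g\times\g]^G$ define $a,b:\g\times\g\to\g$ by
$df=(a,dx)-(b,dy)$. These maps are polynomial and equivariant, and the
invariance of $f$ says that
\begin{equation}\label{inv}
[x,a]=[y,b].
\end{equation}
Primed letters will refer to a second invariant $f'$.

\begin{lemma}\label{bracket}
The functions $F=f(x,y)$ and $F'=f'(x,y)$ satisfy
\[
\{F,F'\}=(y,[b,b'])-(x,[a,a']).
\]
Consequently $C_J$ is a Poisson algebra, and the $I_i$ are central in it.
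\end{lemma}

\begin{pf}
The operator $1-\Ad_\ga$ is invertible on $\m$, so we can write
$a-\Ad_\ga b=h+(1-\Ad_\ga)u$ with $h\in\h$ and $u\in\m$. With $c=b-u$ this
reads
\begin{equation}\label{split}
a-u=\Ad_\ga c+h=\Ad_\ga(c+h).
\end{equation}
From $d\mu=dx-dy$ and $dy=\Ad_\ga^{-1}dx-[dq,y]$ we get
\begin{align*}
dF&=(u,d\mu)+(a-u,dx)-(c,dy)\\
&=(u,d\mu)+(h,dp)+([y,c],dq).
\end{align*}
Now use (\ref{pb}), then $[h,h']=0$, and then (\ref{split}) together with
$\Ad_\ga y=x$:
\begin{align*}
\{F,F'\}&=(h,[y,c'])-(h',[y,c])+(\mu,[u,u'])\\
&=(y,[c,c'])-(y,[c+h,c'+h'])+(\mu,[u,u'])\\
&=(y,[b-u,b'-u'])-(x,[a-u,a'-u'])+(x-y,[u,u']).
\end{align*}
The terms containing both $u$ and $u'$ cancel. The terms containing exactly
one of them add up to $([x,a]-[y,b],u')-([x,a']-[y,b'],u)$, which vanishes
by (\ref{inv}). This proves the formula.

Its right side is an invariant polynomial in $(x,y)$, so $C_J$ is closed
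under the bracket. If $f$ depends only on $x$, then $b=0$ and $[x,a]=0$, and
the right side is $-([x,a],a')=0$.
\end{pf}

\subsection{}
For $v_1,\dots,v_s\in\g$, $s\ge2$, consider the $G$-invariant multilinear
form
\[
\langle v_1,\dots,v_s\rangle=([\dots[[v_1,v_2],v_3],\dots,v_{s-1}],\,v_s),
\]
which for $s=2$ means $(v_1,v_2)$. Since $\mu=x-y$, the algebra $C_J$
contains the functions
\begin{equation}\label{J}
J_{k_1\dots k_s}=\langle\ad_x^{k_1}\mu,\dots,\ad_x^{k_s}\mu\rangle,
\qquad 0\le k_j<|\Delta| .
\end{equation}
The next lemma will be applied to their leading terms.

\begin{lemma}\label{comm}
Let $\Lambda$ be an operator on $\m$ with
$\Lambda X_\alpha=\lambda_\alpha X_\alpha$, where the numbers
$\lambda_\alpha$, $\alpha\in\Delta$, are pairwise distinct. Then the
polynomials
\[
\langle\Lambda^{k_1}\mu,\dots,\Lambda^{k_s}\mu\rangle,\qquad s\ge2,\quad
0\le k_j<|\Delta|,
\]
generate $A$. In particular, near any point of $L$ some $m$ of them are
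local coordinates.
\end{lemma}

\begin{pf}
They lie in $A$ because $\Lambda$ commutes with $H$. By Lagrange
interpolation, the projection $\mu\mapsto\mu_\beta X_\beta$ is a polynomial
in $\Lambda$ of degree less than $|\Delta|$. So by multilinearity their span
contains
\begin{equation}\label{mon}
\langle X_{\beta_1},\dots,X_{\beta_s}\rangle\,
\mu_{\beta_1}\cdots\mu_{\beta_s}
\end{equation}
for every sequence of roots $\beta_1,\dots,\beta_s$.

The algebra $A$ is generated by the monomials for which
$\beta_1+\dots+\beta_s=0$ and no proper nonempty subsum vanishes. It is
enough to order the roots of such a monomial so that the coefficient in
(\ref{mon}) is nonzero. Take any of them as $\beta_1$. Suppose that
$\sigma=\beta_1+\dots+\beta_j$ is a root and $j\le s-2$. The remaining roots
add up to $-\sigma$, so one of them, which we call $\beta_{j+1}$, has
$(\sigma,\beta_{j+1})<0$. The proper subsum $\sigma+\beta_{j+1}$ is not
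zero, so it is again a root. For the resulting order,
$[\dots[X_{\beta_1},X_{\beta_2}],\dots,X_{\beta_{s-1}}]$ is a nonzero
multiple of $X_{-\beta_s}$, and its scalar product with $X_{\beta_s}$ is
nonzero.

The last assertion follows because the differentials of any generators of
$A$ span every cotangent space of $L$.
\end{pf}

\section{The integrability of spin Calogero-Moser systems}

\subsection{}
\begin{thm}\label{main}
For every orbit $\cO$ and every leaf $L\subset\cO'$, the algebra $C_J$ is a
degenerately integrable system of rank $r$ on $\cM$. Its center is generated
by $I_1,\dots,I_r$, and a complete set of $2n-r$ integrals is obtained by
adding $m$ of the functions (\ref{J}). Hence $H_{CM}$, and more generally
$P(x)$ for any $P\in\C[\g]^G$, is degenerately integrable with Liouville
tori of dimension $r$.
\end{thm}

\begin{pf}
By Lemmas \ref{lin} and \ref{bracket} it is enough to find $J_1,\dots,J_m$
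among (\ref{J}) such that $dI_1,\dots,dI_r,dJ_1,\dots,dJ_m$ are independent
at one point. They are then independent on a dense open set, because they
are holomorphic and $\cM$ is connected.

The difference $x-p$ does not depend on $p$. Therefore $I_i$ and
$J_{k_1\dots k_s}$ are polynomials in $p$ of degrees at most $\deg P_i$ and
$k_1+\dots+k_s$, and their homogeneous parts of these degrees are
\[
I_i^0=P_i(p),\qquad
J^0_{k_1\dots k_s}=\langle\ad_p^{k_1}\mu,\dots,\ad_p^{k_s}\mu\rangle .
\]

Fix any $\ga\in H_{reg}$ and $\nu\in L$, and local coordinates
$z=(z_1,\dots,z_m)$ near $\nu$. Choose $p_0\in\h$ for which the numbers
$\alpha(p_0)$ are pairwise distinct. Lemma \ref{comm} with
$\Lambda=\ad_{p_0}$ gives $J_1,\dots,J_m$ among (\ref{J}) such that
$\det(\partial J^0/\partial z)\ne0$ at $(p_0,\nu)$.

Regard the Jacobian $D=\det\bigl(\partial(I,J)/\partial(p,z)\bigr)$ at
$(p,\ga,\nu)$ as a polynomial in $p$. Let $d$ be the sum of the above degree
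bounds for our $r+m$ functions. Exactly $r$ columns contain derivatives in
$p$, so $\deg D\le d-r$, and the part of degree $d-r$ is
\[
\det\begin{pmatrix}
\partial I^0/\partial p&0\\
\partial J^0/\partial p&\partial J^0/\partial z
\end{pmatrix}
=\det\frac{\partial I^0}{\partial p}\,\det\frac{\partial J^0}{\partial z}.
\]
The first factor is a nonzero polynomial by Chevalley's theorem, and the
second does not vanish at $p_0$. Hence $D$ is not identically zero.
\end{pf}

Since $n=r+m/2$, the tori have less than half the dimension of $\cM$ unless
$L$ is a point. In that case there are no spin variables and the theorem is
Liouville integrability.

\subsection{}
Theorem \ref{main} carries over to the other versions of the system.

{\it The quotient by $W$.} An element of the normalizer of $H$, acting on
$(p,\ga,\mu)$, conjugates $x$ and $y$ simultaneously. So all the functions
$f(x,y)$ are $W$-invariant. Since $W$ acts freely where $p$ is regular, the
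theorem holds on $(T^*H_{reg}\times\cO')/W$.

{\it Poisson projections.} Suppose that $L$ is Zariski open in a component
of $\cO'$. The domain $C_J$ is finitely generated by Hilbert's theorem on
invariants, and its transcendence degree is the generic rank $2n-r$ of its
differentials. We obtain dominant Poisson maps
\[
\cM\longrightarrow\Spec C_J\longrightarrow\Spec\C[I_1,\dots,I_r]=\h/W
\]
of varieties of dimensions $2n$, $2n-r$ and $r$. These are the two
projections of \cite{R}. The functions $(I,J)$ are local coordinates on a
dense open part of $\Spec C_J$, and by Lemma \ref{lin} the symplectic leaves
there are the components of the fibers of the second map.

{\it Real forms.} Let $p$, $\ga$ and $\mu$ lie in the compact or the split
real form, and let $L$ be a leaf of the real reduced space. Then $x$ and $y$
lie in the same real form, the functions (\ref{J}) are real, and the $P_i$
can be chosen real. The point $p_0$ can be taken in the real form of $\h$,
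and the nonzero polynomial $D$ does not vanish identically on that real
form. So the proof applies, with real analytic functions in place of
holomorphic ones. It covers every connected component of the phase space,
because $\ga$ was arbitrary and the choice of $J_1,\dots,J_m$ did not depend
on it.

\subsection{}
Leading terms also determine the center as a ring.

\begin{prop}\label{center}
If $W$ preserves $L$, for instance if $L$ is open and dense in $\cO'$, then
the center of $C_J$ equals $\C[I_1,\dots,I_r]$.
\end{prop}

\begin{pf}
Let $F\neq0$ be central and let $F^0$ be its part of highest degree in $p$.
By Theorem \ref{main}, $dF\wedge dI_1\wedge\dots\wedge dI_r=0$. Pull this
identity back by $p\mapsto tp$ and take the top coefficient in $t$. This
gives $dF^0\wedge dP_1(p)\wedge\dots\wedge dP_r(p)=0$, so $F^0$ depends only
on $p$. It is $W$-invariant because $F$ is. Hence $F^0=P(p)$ for a
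homogeneous $P\in\C[\g]^G$. The element $F-P(x)$ is central and has lower
degree in $p$, and we conclude by induction.
\end{pf}

\subsection{}
As an example, take a generic orbit in $sl_3$. Then $\cO'$ is a surface, and
any two of the three products $\mu_{ij}\mu_{ji}$ are local coordinates at
its generic points. The leading term of $(\ad_x^{2l}\mu,\mu)$ is
proportional to
\[
\sum_{i<j}(p_i-p_j)^{2l}\mu_{ij}\mu_{ji}.
\]
For generic $p$ the sums with $l=0,1,2$ determine the three products, and
the sum with $l=0$ is constant on $\cO'$. Thus $\mathrm{tr}\,x^2$,
$\mathrm{tr}\,x^3$, $(\ad_x^2\mu,\mu)$ and $(\ad_x^4\mu,\mu)$ form a
complete set of integrals on the six-dimensional phase space.

\section{Degenerate integrability of rational spin Ruijsenaars systems}

On the same phase space $\cM$, the rational spin Ruijsenaars Hamiltonians of
\cite{R} are the fundamental characters $\chi_1(\ga),\dots,\chi_r(\ga)$.
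They are algebraically independent on $H$, since their highest weights are
linearly independent. Let $\tilde C_J$ be the algebra of functions
$f(\ga,\mu)$ with $f\in\C[G\times\g]^G$.

\begin{thm}
The algebra $\tilde C_J$ is a degenerately integrable system of rank $r$ on
$\cM$, with center generated by $\chi_1,\dots,\chi_r$.
\end{thm}

\begin{pf}
Elements of $\tilde C_J$ do not depend on $p$, so (\ref{pb}) reduces to
$(\mu,[f_\mu,f'_\mu])$, where $f_\mu$ is the gradient of $f$ along $\g$.
This is again an invariant function on $G\times\g$, and it vanishes for
$f=\chi_i$. Choose $\ga$ such that the $\ga_\alpha$ are pairwise distinct
and $\det(\partial\chi/\partial q)\neq0$. By Lemma \ref{comm} with
$\Lambda=\Ad_\ga$, some $m$ of the functions
$\langle\Ad_\ga^{k_1}\mu,\dots,\Ad_\ga^{k_s}\mu\rangle\in\tilde C_J$ are,
for this $\ga$, local coordinates on $L$. Together with the $\chi_i$ they
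have a nonzero block triangular Jacobian in $(q,z)$, and Lemma \ref{lin}
applies.
\end{pf}

\section{The duality between the two systems}

The duality of \cite{R} follows in its local form.

\begin{prop}
On a dense open subset of $\cM$, the $\chi_j$ are local coordinates on the
Liouville tori of $C_J$, and the $I_i$ are local coordinates on the
Liouville tori of $\tilde C_J$. At each point of this subset the tangent
spaces of the two tori intersect in zero.
\end{prop}

\begin{pf}
By (\ref{pb}), in orthonormal coordinates on $\h$,
\[
\det\bigl(\{I_i,\chi_j\}\bigr)
=\det\frac{\partial I}{\partial p}\,\det\frac{\partial\chi}{\partial q}.
\]
The first factor has the nonzero leading term
$\det(\partial I^0/\partial p)$, so the product is generically nonzero. The
tangent spaces of the two tori are spanned by the Hamiltonian vector fields
of the $I_i$ and of the $\chi_j$ respectively. Hence $d\chi$ is injective on
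the first space and $dI$ is injective on the second. Finally, $d\chi$
vanishes on the second space, so the intersection is zero.
\end{pf}

\begin{rem}
{\rm The fibers of the two systems can have more than one common point, even
modulo $W$, so the one-point intersection stated in \cite[Section 6.3]{R}
should be read locally. For $SL_2$ the algebra $C_J$ is generated by
$(x,x)$, which is even in $p$. Thus for $p\ne0$ the points $(\pm p,\ga,\mu)$
are distinct modulo $W$, but no element of $C_J$ or $\tilde C_J$ separates
them.}
\end{rem}

\section{Conclusion}

The form of the potential enters only through Lemma \ref{bracket}. The count
of integrals rests on Lemma \ref{comm} and on the fact that $x-p$ does not
depend on $p$. This is why non-regular and nilpotent orbits, as well as the
singular strata of $\cO'$, need no separate treatment. The proof also shows
where the generic points are: for every position $\ga\in H_{reg}$ and every
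spin $\nu\in L$, the integrals have the maximal rank $2n-r$ for all momenta
outside an algebraic hypersurface in $\h$.

\end{document}
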